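# Toeplitz fields on regular two-step groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cren identified the order-zero symbol algebra of a regular two-step nilpotent group, or of a polycontact manifold, with a field of Toeplitz algebras. He also expressed the kernel of the trivial representation as a crossed product of that field. We derive both results from two elementary estimates, which say that the operators involved are close to multiplication operators on Bargmann space. The base need not be compact. We also show that a normalization assumed in Cren's paper is possible only for groups of H-type. In general his number operator must be weighted, and we determine exactly when the weights can be omitted.

## 1. Statement

### Setting

Let $H$ and $Z$ be nonzero real vector bundles over a manifold $M$, with a smooth bracket $\Lambda^2H\to Z$. Assume that $\omega_\theta=\theta([\cdot,\cdot])$ is nondegenerate on $H_x$ for every nonzero $\theta\in Z_x^*$. Write $2n$ for the rank of $H$. Let $G=H\oplus Z$ be the family of groups with product
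$$(v,y)(v',y')=(v+v',\,y+y'+\tfrac12[v,v']).$$
If $M$ is a point, $G$ is a regular two-step nilpotent group. If $H\subset TM$ is a polycontact structure and $Z=TM/H$, then $G$ is the family $T_HM$ of osculating groups.

The algebra $C^*(G)$ is the completion of $C_c(G)$ in the norm $\sup_x\|\cdot\|_{C^*(G_x)}$. The ideal $C_0^*(G)$ is the common kernel of the trivial representations of the groups $G_x$. The dilations act on Fourier transforms by $\hat\kappa(\xi,\theta)\mapsto\hat\kappa(s\xi,s^2\theta)$, for $s>0$.

A *principal symbol of order zero* is a smooth function $a$ on $(H^*\oplus Z^*)\setminus0$, compactly supported over $M$, with $a(s\xi,s^2\theta)=a(\xi,\theta)$. Symbols act on each other, and on Fourier transforms, by the Weyl product on each slice $H_x^*\times\{\theta\}$. Their closure in the multiplier algebra of $C_0^*(G)$ is $\Sigma(G)$.

Fix a metric on $Z$, and let $\Omega\subset Z^*$ be the unit sphere bundle. Let $J=(J_\theta)_{\theta\in\Omega}$ be a smooth family of compatible complex structures, so that
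$$g_\theta=\omega_\theta(\cdot,J_\theta\cdot)$$
is an inner product. (The other sign convention replaces $\theta$ by $-\theta$.) Let $\mathcal F_\theta$ be the symmetric Fock space of $(H_x,J_\theta)^{1,0}$, with number operator $N$. The shifts $S_w=\operatorname{Sym}(w\otimes\cdot)$ generate the Toeplitz algebra $\mathcal T_\theta$. By Arveson [A, §5] there is an exact sequence
$$0\to\mathcal K(\mathcal F_\theta)\to\mathcal T_\theta\xrightarrow{\ \sigma\ }C(\mathbb SH_x^*)\to0,\tag{1}$$
where $\mathbb SH^*=(H^*\setminus0)/\mathbb R_{>0}$.

Let $\mathcal T(J)$ be the algebra of continuous sections of $(\mathcal T_\theta)_{\theta\in\Omega}$ vanishing at infinity. Let $\mathcal K_\Omega$ be its ideal of compact-valued sections. As in [C3, Definition 5.3], the subalgebra $\mathcal T_0(J)$ consists of the sections $T$ for which $\sigma(T_\theta)$ depends only on the base point $x$ of $\theta$. Put
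$$\alpha_t=\operatorname{Ad}(N+1)^{it/2}.$$

Finally, let $\widetilde G$ be the family over $\Omega$ whose fibre at $\theta$ is the Heisenberg group of $(H_x,\omega_\theta)$. Let $\widetilde C_0^*(G)$ be the image of $C_0^*(\widetilde G)$ in the representations with positive central parameter.

### Previous results

Cren [C3] states the following isomorphisms.

- $\Sigma(G)\cong\mathcal T_0(J)$, for groups and for polycontact manifolds (Theorems 6.6 and 9.2).
- $\mathcal T(J)\rtimes_\alpha\mathbb R\cong\widetilde C_0^*(G)$ and, equivariantly, $\mathcal T_0(J)\rtimes_\alpha\mathbb R\cong C_0^*(G)$, for groups and for compact polycontact manifolds (Theorems 5.8 and 9.3 and their proofs).

The only proofs I know are the two in [C3]. The first reduces to the Heisenberg case [C2], whose key step uses the Heisenberg pseudodifferential calculus. The second uses the isotropic Weyl calculus, including the fact that $(N+1)^{-1/2}$ belongs to it. It then applies the crossed-product theorem of [C1], which rests on complex powers of Rockland operators. Both proofs use the Kirillov homeomorphism and Lee's theorem on continuous fields.

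One point needs correction. Section 5 of [C3] assumes that $g_\theta$ is independent of $\theta$, and asserts that this can always be arranged. It can be arranged only for groups of H-type (see §5). We prove the statements of [C3] unchanged under that assumption. For all other groups we use the following weighted number operator.

Every metric $g$ on $H$ admits a compatible $J$ that is $g$-orthogonal: write $\omega_\theta=g(K_\theta\cdot,\cdot)$ and take $J_\theta=K_\theta(-K_\theta^2)^{-1/2}$. For $g$-orthogonal $J$ we have $g_\theta=g(\Lambda_\theta\cdot,\cdot)$, with $\Lambda_\theta$ positive and complex linear. Define $D_\theta>0$ by
$$D_\theta^2=d\Gamma(\Lambda_\theta)+\tfrac1n\operatorname{tr}_{\mathbb C}\Lambda_\theta,\qquad\text{and put}\qquad\beta_t=\operatorname{Ad}D^{it}.$$
Here $d\Gamma(\Lambda)$ is the derivation of the symmetric algebra that extends $\Lambda$.

Call $J$ *conformal* if, for each $x$, the metrics $g_\theta$ with $\theta\in\Omega_x$ are proportional. In that case we choose $g$ proportional to them. Then $\Lambda_\theta$ is a scalar, $D_\theta^2=\Lambda_\theta(N+1)$, and $\beta=\alpha$.

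### Results

**Theorem 1.**

**(a)** For every $J$, we have $\Sigma(G)\cong\mathcal T_0(J)$.

**(b)** If $J$ is $g$-orthogonal, then $\beta$ is a continuous action on $\mathcal T_0(J)$, and
$$\mathcal T_0(J)\rtimes_\beta\mathbb R\cong C_0^*(G).$$
The isomorphism carries the dual action to the dilations. In particular, this holds for $\alpha$ whenever $J$ is conformal.

**(c)** For every $J$, we have $\mathcal T(J)\rtimes_\alpha\mathbb R\cong\widetilde C_0^*(G)$.

By (a), the action in (b) can be transported to $\mathcal T_0(J)$ for any other $J$. The next proposition shows that (b) covers every case in which the statement for $\alpha$ is true.

**Proposition 2.** If $\mathcal T_0(J)\rtimes_\alpha\mathbb R$ and $C_0^*(G)$ are isomorphic as C\*-algebras, then $J$ is conformal.

The main new contribution is the proof of Theorem 1 in §§2–4. It treats groups and manifolds at once, does not assume the Heisenberg case, and uses no composition or functional calculus theorem for pseudodifferential operators. The weights, the noncompact case of (b), and Proposition 2 are also not in [C3]. Proposition 2 is not used in the proof of Theorem 1.

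Apart from (1), which is needed to state the theorem, we quote three textbook facts.

- The Stone–von Neumann theorem: a representation of a Heisenberg group with a given nontrivial central character is a multiple of the Fock representation [F, Ch. 1].
- Weyl quantization is a multiple of a unitary from $L^2$ onto the Hilbert–Schmidt operators [F, Chs. 1–2].
- The regular representation of $A\rtimes\mathbb R$ induced from a faithful representation of $A$ is faithful [P, §7.7].

Several ideas come from earlier work. The link between Weyl and Toeplitz operators goes back to Howe [H] and Guillemin [Gu]. Berger and Coburn [BC] showed that slowly varying functions nearly preserve Bargmann space. Lemma 3 uses almost diagonalization by coherent states, as in [Gr], and Lemma 4 is related to [EM]. Ludwig and Turowska [LT] described the Heisenberg group C\*-algebra by a limit condition like (5). The covariant pair in §4 is Cren's, with weights added.

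## 2. Two estimates

Let $\mathcal F$ be the subspace of entire functions in $L=L^2(\mathbb C^n,\pi^{-n}e^{-|z|^2}dz)$, and let $P$ be the projection onto $\mathcal F$. The orthonormal basis $e_\nu=z^\nu/\sqrt{\nu!}$ identifies $\mathcal F$ with the symmetric Fock space. Its Toeplitz algebra $\mathcal T$ has generators
$$S_j=z_j(N+1)^{-1/2},\qquad\sigma(S_j)=z_j/|z|.$$
Functions on the sphere are viewed as functions of degree zero on $\mathbb C^n\setminus0$.

We regard every operator on $\mathcal F$ as an operator $\mathcal F\to L$. This lets us compare it with a multiplication operator
$$m(a):\mathcal F\to L,\qquad f\mapsto af.$$
Clearly $\|m(a)\|\le\|a\|_\infty$. Since $\sum_\nu|e_\nu|^2=e^{|z|^2}$, we also have
$$\|m(a)\|_{HS}^2=\pi^{-n}\int|a|^2\,dz.\tag{2}$$
So $m(a)$ is compact if $a$ is bounded and tends to zero at infinity.

In this model, Weyl quantization is given on polynomials and exponentials by
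$$\operatorname{Op}(a)f(z)=(2/\pi)^n\int a(u)\,f(2u-z)\,e^{2(z-u)\cdot\bar u}\,du.$$
To check the normalization, apply the reproducing formula for the weight $e^{-2|u|^2}$. It shows that the symbol $e^{z\cdot\bar w-\bar z\cdot w}$ gives the usual unitary $f\mapsto e^{z\cdot\bar w-|w|^2/2}f(z-w)$. In particular $\operatorname{Op}(1)=1$.

Put $[a]=\max_{1\le|\gamma|\le2n+2}\|\partial^\gamma a\|_\infty$, with real partial derivatives. Note that $\|a\|_\infty$ is not included.

**Lemma 3.** If $a$ is smooth and bounded and $[a]<\infty$, then
$$\|\operatorname{Op}(a)-m(a)\|\le C_n[a].$$

*Proof.* Let $k_w(z)=e^{z\cdot\bar w-|w|^2/2}$, and put
$$E(z,w)=e^{-|z|^2/2}\big(\operatorname{Op}(a)k_w-ak_w\big)(z).$$
Using $\operatorname{Op}(1)=1$ and substituting $u=\frac{z+w}2+s$, we get
$$E(z,w)=e^{i\operatorname{Im}(z\cdot\bar w)}(2/\pi)^n\int\Big(a\big(\tfrac{z+w}2+s\big)-a(z)\Big)e^{-2|s|^2}\,e^{2i\operatorname{Im}((z-w)\cdot\bar s)}\,ds.$$
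The difference in parentheses is at most $C[a](|z-w|+|s|)$. Hence its product with $e^{-2|s|^2}$, and the $s$-derivatives of that product up to order $2n+2$, have $L^1$ norm at most $C[a](1+|z-w|)$. Integration by parts gives
$$|E(z,w)|\le C[a](1+|z-w|)^{-2n-1}.$$

For a polynomial $f$, put $F=e^{-|z|^2/2}f$. The reproducing formula $f=\pi^{-n}\int F(w)k_w\,dw$ gives
$$e^{-|z|^2/2}\big(\operatorname{Op}(a)f-af\big)(z)=\pi^{-n}\int E(z,w)F(w)\,dw.$$
Since $(1+|z|)^{-2n-1}$ is integrable on $\mathbb C^n$, Young's inequality finishes the proof. ∎

Given $\lambda_1,\dots,\lambda_n>0$, put
$$\rho(z)=\Big(\sum_j\lambda_j|z_j|^2\Big)^{1/2},\qquad De_\nu=d_\nu e_\nu,\qquad d_\nu=\Big(\sum_j\lambda_j\big(\nu_j+\tfrac1n\big)\Big)^{1/2}.$$

**Lemma 4.** If $\varphi$ is Lipschitz on $[0,\infty)$, then, on polynomials,
$$\|\varphi(D)-m(\varphi\circ\rho)\|\le2\Big(\sum_j\lambda_j\Big)^{1/2}\operatorname{Lip}(\varphi).$$

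*Proof.* The functions $(\varphi(d_\nu)-\varphi\circ\rho)e_\nu$ transform by distinct characters of the torus, so they are orthogonal. It therefore suffices to bound each of them.

Let $\mathbb E$ be expectation for the probability density $\pi^{-n}|e_\nu|^2e^{-|z|^2}$. Then $|z_j|^2$ has a Gamma distribution with mean and variance $\nu_j+1$. Hence
$$\mathbb E\big(|z_j|-\sqrt{\nu_j+1}\big)^2\le\frac{\mathbb E\big(|z_j|^2-\nu_j-1\big)^2}{\nu_j+1}=1.$$
Also $0\le\sqrt{\nu_j+1}-\sqrt{\nu_j+1/n}\le1$. By the triangle inequality,
$$\mathbb E(\rho-d_\nu)^2\le\sum_j\lambda_j\,\mathbb E\big(|z_j|-\sqrt{\nu_j+1/n}\big)^2\le4\sum_j\lambda_j.$$
The claim follows, since $|\varphi\circ\rho-\varphi(d_\nu)|\le\operatorname{Lip}(\varphi)|\rho-d_\nu|$. ∎

From now on, fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$.

**Corollary 5.**

(i) For every $T\in\mathcal T$, the operator $T-m(\sigma(T))$ is compact.

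(ii) Let $a$ be smooth and $f\in C(\mathbb S^{2n-1})$. Suppose that $a-f$ and all $\partial^\gamma a$ with $\gamma\ne0$ tend to zero at infinity. Then $\operatorname{Op}(a)\in\mathcal T$ and $\sigma(\operatorname{Op}(a))=f$.

*Proof.* Write $\equiv$ for equality modulo compact operators. Take $a$ as in (ii), and put $a_R=\chi(|z|/R)a$. Then $[a-a_R]\to0$ as $R\to\infty$, and both $\operatorname{Op}(a_R)$ and $m(a_R)$ are compact. Lemma 3 gives
$$\operatorname{Op}(a)\equiv m(a)\equiv m(f).$$
Every smooth $f$ arises from some such $a$. By density, $m(f)\equiv Pm(f)$ for every continuous $f$. It follows that $f\mapsto Pm(f)$ is a \*-homomorphism into the Calkin algebra of $\mathcal F$.

Lemma 4, with all $\lambda_j=1$ and $\varphi(s)=s$, shows that $(N+1)^{1/2}-m(|z|)$ is bounded. Therefore
$$m(z_j/|z|)-S_j=\frac{z_j}{|z|}\Big((N+1)^{1/2}-m(|z|)\Big)(N+1)^{-1/2}\equiv0.$$
So the homomorphism above is the inverse of $\sigma:\mathcal T/\mathcal K\to C(\mathbb S^{2n-1})$. Both claims follow. ∎

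## 3. The symbol algebra

Locally on $\Omega$, choose a smooth $g_\theta$-orthonormal frame $X_j,J_\theta X_j$. Identify $H_x^*$ with $\mathbb C^n$ by
$$z_j=\big(\xi(X_j)-i\xi(J_\theta X_j)\big)/\sqrt2.$$
This identifies $\mathcal F_\theta$ with $\mathcal F$. Changes of frame are unitary, so we obtain well-defined operators $\operatorname{Op}_\theta(a)$ and $m_\theta(a)$ for functions $a$ on $H_x^*$. Continuity of operator families will mean norm continuity in these frames.

For $r>0$ and $\theta\in\Omega_x$, the Fock representation of $G_x$ with central character $e^{-ir^2\theta}$ is
$$\pi_{r,\theta}(v,y)=e^{-ir^2\theta(y)}\operatorname{Op}_\theta\big(\xi\mapsto e^{-ir\xi(v)}\big).$$
With $\hat\kappa(\xi,\theta)=\int\kappa(v,y)e^{-i\xi(v)-i\theta(y)}\,dv\,dy$, its integrated form is
$$\pi_{r,\theta}(\kappa)=\operatorname{Op}_\theta\big(\hat\kappa(r\,\cdot\,,r^2\theta)\big).\tag{3}$$

By the Fourier transform in the centre and the Stone–von Neumann theorem, the regular representation of $G_x$ is a direct integral of multiples of the $\pi_{r,\theta}$. Since $G_x$ is amenable, (3) embeds $C^*(G)$ isometrically in the C\*-algebra $\mathcal B$ of bounded operator families $(F_{r,\theta})$. We identify $C^*(G)$ with its image. Let $\mathcal I\subset\mathcal B$ consist of the continuous families of compact operators that vanish at infinity on $(0,\infty)\times\Omega$.

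We use the following density statement twice.

**(∗)** The Weyl quantizations of smooth compactly supported functions of $(\xi,\theta)$, with $\theta\in\Omega$, are dense in $\mathcal K_\Omega$. Those of smooth compactly supported functions of $(\xi,r,\theta)$ are dense in $\mathcal I$.

Indeed, these families are continuous by Lemma 3. Their values at each point are dense in the Hilbert–Schmidt operators. A partition of unity then gives uniform approximation.

**Proof of Theorem 1(a).** By (3) and homogeneity, a symbol $a$ acts on $C_0^*(G)$ as multiplication by the family
$$A_\theta=\operatorname{Op}_\theta(a(\cdot,\theta)),$$
which does not depend on $r$. The $\pi_{r,\theta}$ are nondegenerate and jointly faithful on $C_0^*(G)$, so the multiplier norm of $a$ is $\sup_\theta\|A_\theta\|$. We must show that these families form a dense subspace of $\mathcal T_0(J)$.

In a local frame, $b_\theta(z,s)=a(z,s^2\theta)$ is smooth and homogeneous of degree zero in $(z,s)\ne0$. Thus
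$$\partial_z^\gamma b_\theta(z,1)=(1+|z|^2)^{-|\gamma|/2}\,(\partial_z^\gamma b_\theta)\Big(\frac{(z,1)}{\sqrt{1+|z|^2}}\Big).$$
By uniform continuity on the unit sphere, these functions depend continuously on $\theta$ in the supremum norm. They tend to zero at infinity when $\gamma\ne0$, and so does $b_\theta(z,1)-b_\theta(z,0)$. Lemma 3 shows that $A$ is continuous. Corollary 5 shows that $A_\theta\in\mathcal T_\theta$ and $\sigma(A_\theta)=a(\cdot,0)$. Hence $A\in\mathcal T_0(J)$.

Every smooth compactly supported function of $(\xi,\theta)$, with $\theta\in\Omega$, extends by homogeneity to a symbol. By (∗), the closure of our families contains $\mathcal K_\Omega=\ker\sigma$. Moreover, every $f\in C_c^\infty(\mathbb SH^*)$ equals $a(\cdot,0)$ for the symbol
$$a(\xi,\theta)=f(\xi)\,\chi(|\theta|^2/|\xi|^4),$$
where $|\xi|$ refers to any metric on $H$. So the closure is all of $\mathcal T_0(J)$. ∎

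The proof also shows that $\sigma:\mathcal T_0(J)\to C_0(\mathbb SH^*)$ is onto.

## 4. The crossed products

**Proof of Theorem 1(b).** At any given $\theta$, choose a frame that diagonalizes $\Lambda_\theta$, with eigenvalues $\lambda_j$. Then $D_\theta$ is the operator $D$ of Lemma 4. Since $g(X_j,X_j)=1/\lambda_j$, the function $\rho$ of that lemma is
$$\rho(\xi)=|\xi|_g/\sqrt2.$$
This does not depend on $\theta$, which is the purpose of the weights.

The operator $D_\theta$ is continuous in $\theta$ on the polynomials of each degree, and $D_\theta^2\ge(\min_j\lambda_j)(N+1)$. So $D^{-1}$ is a continuous family of compact operators.

*Step 1: the action.* If $\Lambda w=\lambda w$, then $D^2S_w=S_w(D^2+\lambda)$. Hence $\beta_t(S_w)=S_w(1+\lambda D^{-2})^{it/2}$. By linearity, in any frame the row $\mathbf S=(S_1,\dots,S_n)$ satisfies
$$\beta_t(\mathbf S)=\mathbf S\,(1+\Lambda\otimes D^{-2})^{it/2}.$$
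The last factor is norm continuous in $(t,\theta)$ and equals $1$ modulo compact operators. The local sections $S_j$, multiplied by cutoff functions, generate $\mathcal T(J)$. So $\beta$ is a continuous action on $\mathcal T(J)$ with $\sigma\circ\beta_t=\sigma$. In particular it preserves $\mathcal T_0(J)$.

*Step 2: the crossed product embeds in $\mathcal B$.* For each $(r,\theta)$, the maps $T\mapsto T_\theta$ and $t\mapsto(rD_\theta)^{it}$ form a covariant pair. These pairs define a \*-homomorphism
$$\Psi:\mathcal T_0(J)\rtimes_\beta\mathbb R\to\mathcal B,\qquad\Psi(h)_{r,\theta}=\int h(t)_\theta\,(rD_\theta)^{it}\,dt.$$

Let these families act on $L^2((0,\infty),dr/r)\otimes\bigoplus_\theta\mathcal F_\theta$. The Mellin transform turns $(rD)^{it}$ into the operator $u(s)\mapsto D^{it}u(s-t)$. Now conjugate by $u(s)\mapsto D^{-is}u(s)$. The group then acts by translation, and $T$ acts by $\beta_{-s}(T)$. This is a faithful regular representation, so $\Psi$ is injective.

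The dual action multiplies $h(t)$ by $s^{it}$. On families this is $F_{r,\theta}\mapsto F_{sr,\theta}$, which by (3) is also how the dilations act. It remains to show that the image $\mathcal A$ of $\Psi$ equals $C_0^*(G)$.

Write each $\varphi\in C_c^\infty(0,\infty)$ as $\varphi(s)=\int\psi(t)s^{it}\,dt$. The resulting functions $\psi$ are dense in $L^1(\mathbb R)$. So $\mathcal A$ is the closed span of the families
$$T_\theta\,\varphi(rD_\theta),\qquad T\in\mathcal T_0(J)\text{ compactly supported},\quad\varphi\in C_c^\infty(0,\infty).\tag{4}$$

*Step 3: both algebras contain $\mathcal I$.* For $C_0^*(G)$, take $\hat\kappa$ smooth with compact support in $\{\theta\ne0\}$, and apply (3) and (∗).

For $\mathcal A$, let $K\in\mathcal K_\Omega$. The map $t\mapsto KD^{-it}$ is continuous into $\mathcal K_\Omega$, as one sees by truncating $K$ in degree and in support. The function $h(t)=\psi(t)KD^{-it}$ has $\Psi(h)_{r,\theta}=\varphi(r)K_\theta$. These families span a dense subspace of $\mathcal I$.

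*Step 4: both algebras have the same limits at $r=0$.* Consider continuous families $F$ of compact operators that vanish for large $r$ and for $\theta$ outside a compact set. Say that $F$ *has limit* $f\in C_0(H^*\setminus0)$ if
$$\sup_\theta\big\|F_{r,\theta}-m_\theta(f(r\,\cdot))\big\|\to0\qquad(r\to0).\tag{5}$$
If $F$ and $F'$ have limits $f$ and $f'$, then cutting off near $r=0$ gives
$$\operatorname{dist}(F-F',\mathcal I)\le\|f-f'\|_\infty.\tag{6}$$

*The group algebra.* The functions $\kappa$ with $\hat\kappa\in C_c^\infty(H^*\oplus Z^*)$ approximate $C_c(G)$ in the norm $\sup_x\|\cdot\|_{L^1}$. So they are dense in $C^*(G)$. Subtracting $\hat\kappa(0_x)\chi(|\xi|^2+|\theta|^2)$ from $\hat\kappa$ shows that those with $\hat\kappa=0$ on the zero section are dense in $C_0^*(G)$.

For such $\kappa$ we have $[\hat\kappa(r\,\cdot\,,r^2\theta)]=O(r)$, uniformly in $\theta$. By Lemma 3 and uniform continuity of $\hat\kappa$, the family (3) has limit $\hat\kappa(\cdot,0)$. These limits are dense in $C_0(H^*\setminus0)$.

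*The crossed product.* The family (4) is continuous, is compact-valued and vanishes for large $r$, because $D^{-1}$ is continuous and compact-valued. Put $f=\sigma(T)$. Then
$$T\varphi(rD)-m\big(f\varphi(r\rho)\big)=\big(T-m(f)\big)\varphi(rD)+f\cdot\big(\varphi(rD)-m(\varphi(r\rho))\big).$$
The second term is $O(r)$ by Lemma 4.

In the first term, $T-m(f)$ is a continuous, compactly supported family of compact operators, by Corollary 5. On its support, $\varphi(rD)$ is uniformly bounded and kills the polynomials of any fixed degree once $r$ is small. So the first term also tends to zero uniformly. Thus (4) has limit $\sigma(T)\cdot(\varphi\circ\rho)$. These limits span a dense subspace of $C_0(H^*\setminus0)$.

Each of the two algebras therefore has a dense subspace of families with limits, and in each case the limits are dense in $C_0(H^*\setminus0)$. Both algebras are closed and contain $\mathcal I$. By (6), each contains the other. ∎

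Steps 1 and 2 apply equally to $\mathcal T(J)$. They also apply to any $J$ with $\Lambda=1$, that is, to the action $\alpha$. The relation between $\Lambda$ and $g$ was used only in Step 4, to make $\rho$ independent of $\theta$.

**Proof of Theorem 1(c).** Apply (b) to $\widetilde G$, whose sphere bundle is $\Omega\times\{\pm1\}$. Use the metric $g_\theta$ and the complex structures $\pm J_\theta$, so that $\Lambda=1$. Now restrict all families to the sign $+1$.

By definition, $C_0^*(\widetilde G)$ restricts to $\widetilde C_0^*(G)$. The restriction $\mathcal T_0(\pm J)\to\mathcal T(J)$ is onto, because its image contains $\mathcal K_\Omega$ and attains every value of $\sigma$. So the crossed product restricts to $\Psi(\mathcal T(J)\rtimes_\alpha\mathbb R)$. By Step 2 this is isomorphic to $\mathcal T(J)\rtimes_\alpha\mathbb R$. ∎

This completes the proof of Theorem 1.

## 5. The weights cannot be omitted

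Suppose that $J$ is conformal, say $g_\theta=c(\theta)g$. Then $K_\theta=c(\theta)J_\theta$, so $K_\theta^2=-c(\theta)^2$. Since $K_\theta$ is linear in $\theta$, the function $c^2$ extends to a positive definite quadratic form on $Z_x^*$. This is the H-type condition. It forces $\det\omega_\theta$ to be the $n$-th power of a quadratic form.

For a regular group without this property, let $H=\mathbb H^2$ be the quaternionic plane and let $Z=\mathbb R^2$. Let $K_\theta$ be left multiplication by $\theta_1i+\theta_2j$ on the first summand and by $\theta_1i+2\theta_2j$ on the second. Then
$$\det K_\theta=(\theta_1^2+\theta_2^2)^2(\theta_1^2+4\theta_2^2)^2.$$
So this group is regular and admits no conformal $J$. Its structure constants are integers, so it has a cocompact lattice and also gives a compact polycontact example.

To prove Proposition 2 we use a Szegő-type limit formula, in the spirit of Berezin [Be]. For $B\ge0$, put $\tau(B)=\operatorname{Tr}\big((B-1)_+^2\big)$.

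**Lemma 6.** Let $B_i\ge0$ be bounded operators on $\mathcal F$, let $r_i\to0$, and let $f\in C_0(\mathbb C^n)$. If $\|B_i-m(f(r_i\cdot))\|\to0$, then $f\ge0$ and
$$\|B_i\|\to\|f\|_\infty,\qquad r_i^{2n}\,\tau(B_i)\to\pi^{-n}\int(f-1)_+^2\,dz.$$

*Proof.* Uniformly in $z$, the unit vectors $k_z$ satisfy
$$\langle B_ik_z,k_z\rangle=\pi^{-n}\int f(r_iw)e^{-|w-z|^2}dw+o(1)=f(r_iz)+o(1).\tag{7}$$
This gives $f\ge0$ and the first limit.

Put $C_i=(B_i-1)_+$ and $u=(f-1)_+$. Polynomial approximation gives $\|C_i-m(u(r_i\cdot))\|\to0$.

Choose $f'\in C_c(\mathbb C^n)$ within $1/4$ of $f$. For large $i$, the operator $m(f'(r_i\cdot))$ is bounded below by $1/2$ on the range of $C_i$. By (2), the rank of $C_i$ is $O(r_i^{-2n})$. Therefore
$$\operatorname{Tr}C_i^2=\operatorname{Tr}\big(C_iPm(u(r_i\cdot))\big)+o(r_i^{-2n})=\pi^{-n}\int u(r_iz)\langle C_ik_z,k_z\rangle\,dz+o(r_i^{-2n}).$$
Applying (7) to $C_i$ and $u$ gives the second limit. ∎

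**Proof of Proposition 2.** Let $\Phi:\mathcal T_0(J)\rtimes_\alpha\mathbb R\to C_0^*(G)$ be an isomorphism. Define $\Psi$ as in §4, with $D=(N+1)^{1/2}$.

The map $\sigma$ induces a surjection $b\mapsto p_b$ from the crossed product onto $C_0(\mathbb SH^*\times(0,\infty))$. Let $f_b\in C_0(H^*\setminus0)$ be the function obtained by evaluating $\Phi(b)$ on the characters. The calculations in Step 4, extended by density, give two facts.

- The family $\Phi(b)$ satisfies (5) with $f=f_b$.
- At each fixed $\theta\in\Omega_x$, the family $\Psi(b)$ satisfies (5) with $f$ replaced by the function $p_{b,\theta}(\xi)=p_b([\xi],|\xi|_{g_\theta}/\sqrt2)$ on $H_x^*$.

Fix $x$, and choose $b_0\ge0$ with $p_{b_0}>1$ somewhere over $x$. Let $\theta\in\Omega_x$ and $r_i\to0$. The representation $b\mapsto\Psi(b)_{r_i,\theta}$ has the compact operators as its image, so it is irreducible and infinite dimensional. By Schur's lemma and the Stone–von Neumann theorem, it is equivalent to $b\mapsto\Phi(b)_{r_i',\theta_i'}$ for some $(r_i',\theta_i')$.

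Lemma 6, applied to $\Psi(b_0)$, shows that $\tau(\Phi(b_0)_{r_i',\theta_i'})\to\infty$. The function $\tau(\Phi(b_0)_{r',\theta'})$ is locally bounded, and it vanishes for large $r'$ and for $\theta'$ outside a compact set. So, along a subsequence, $r_i'\to0$ and $\theta_i'$ converges to a point over some $x'\in M$.

Now apply Lemma 6 to both $\Psi(b)$ and $\Phi(b)$, for arbitrary $b\ge0$. The first limit gives
$$\big\|p_b|_x\big\|_\infty=\big\|f_b|_{x'}\big\|_\infty.$$
Hence $x'$ depends only on $x$, and $f_{b_0}>1$ somewhere over $x'$. The second limit gives
$$\frac{\int_{H_x^*}(p_{b,\theta}-1)_+^2}{\int_{H_x^*}(p_{b_0,\theta}-1)_+^2}=\frac{\int_{H_{x'}^*}(f_b-1)_+^2}{\int_{H_{x'}^*}(f_{b_0}-1)_+^2}.$$
The right side does not depend on $\theta$.

Every nonnegative $u\in C_c(\mathbb SH_x^*\times(0,\infty))$ has the form $(p_b-1)_+^2|_x$ for some $b\ge0$. So the measures
$$u\mapsto\int_{H_x^*}u\big([\xi],|\xi|_{g_\theta}/\sqrt2\big)\,d\xi,\qquad\theta\in\Omega_x,$$
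are proportional. Represent rays by points $e$ of a fixed Euclidean unit sphere. In polar coordinates, these measures are constant multiples of
$$|e|_{g_\theta}^{-2n}\,de\;s^{2n-1}ds.$$
Hence the metrics $g_\theta$ with $\theta\in\Omega_x$ are proportional. ∎
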